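\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}

\begin{document}

\begin{center}
{\Large Homotopy types of symplectic Calabi--Yau manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip7mm

\begin{center}
{\bf \S 1. Introduction}
\end{center}

In this paper we show that every finite connected polyhedron is a retract of a closed symplectic manifold whose first Chern class is zero.

The tangent bundle of a symplectic manifold $(X,\omega)$ has a complex structure compatible with $\omega$, unique up to homotopy. If $c_1(X)=0$ in $H^2(X;\Z)$, then $X$ is called a symplectic Calabi--Yau manifold. If $\omega$ has zero integral over every $2$-sphere, then $X$ is called symplectically aspherical.

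In K\"ahler geometry the homotopy type is tightly constrained. Every compact K\"ahler manifold is formal \cite{DGMS}. If its first Chern class vanishes, then it is finitely covered by the product of a torus and a simply connected manifold \cite{Be}. If it is also symplectically aspherical, only the torus remains.

Thurston's example \cite{Th} started the search for those constraints which survive without integrability. Gompf realized all finitely presented groups as fundamental groups of closed symplectic $4$-manifolds \cite{G}. Babenko and Taimanov constructed nonformal simply connected symplectic manifolds \cite{BT1}, and then symplectic manifolds with nontrivial Massey products of arbitrary length \cite{BT2}. They expressed the expectation that a symplectic form puts few restrictions on a homotopy type in the following form.

\smallskip

{\bf Conjecture} \cite{BT2}. {\it Given $N$, each finite polyhedron can be embedded in a closed symplectic manifold so that the induced maps on $\pi_k$, $k\leq N$, are injective.}

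\smallskip

For Calabi--Yau manifolds the closest result is due to Fine and Panov, who realized all finitely presented groups in dimension six \cite{FP1}. They also proved that every closed oriented manifold of even dimension receives a map of positive degree from a symplectic manifold \cite{FP2}. Neither theorem prescribes higher homotopy groups, and to our knowledge no proof of the conjecture has been published.

We prove that the conjecture holds even among symplectically aspherical Calabi--Yau manifolds, the class whose K\"ahler members are all covered by tori. We also find the homotopy type of the universal covering of our examples.

\smallskip

{\bf Theorem A} {\it Let $P$ be a finite connected polyhedron and let $N>\max(\dim P,2)$. There is a closed connected symplectic manifold $(X,\omega)$ containing $P$ such that

$1)$ $c_1(X)=0$ and $X$ is symplectically aspherical;

$2)$ there is a retraction $r:X\to P$;

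$3)$ $r$ is the first component of an $N$-connected map $X\to P\times A$, where $A$ is a closed aspherical manifold;

$4)$ the universal covering of $X$ is homotopy equivalent to the wedge of the universal covering of $P$ and a family of $N$-spheres.}

\smallskip

The two characteristic classes of degree two can also be prescribed independently of each other.

\smallskip

{\bf Theorem B} {\it Let $P$ and $N$ be as above, let $c\in H^2(P;\Z)$ and $\xi\in H^2(P;\R)$. There is a closed connected symplectic manifold $(X,\omega)$ containing $P$ which has properties $2)$--$4)$ and satisfies $c_1(X)=r^*c$ and $[\omega]|_P=\xi$.}

\smallskip

For Massey products, in the terminology of \cite{BT2}, this gives the following.

\smallskip

{\bf Theorem C} {\it Every matrix Massey product of a finite connected polyhedron, over any commutative ring, occurs in a closed symplectically aspherical Calabi--Yau manifold. If the product is nontrivial, irreducible, strictly irreducible, or of weight strictly equal to $m$, then it keeps this property.}

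\smallskip

The proof has two independent steps. First we imitate the attachment of a cell by an operation on closed symplectic manifolds. The attaching sphere is made Lagrangian in a fiber of a Lefschetz pencil, and two copies of the pencil are glued by the Dehn twist along it. Throughout this process the symplectic class remains a pullback from a product of surfaces. Because of this we can arrange, by passing to a Donaldson submanifold, that $c_1$ is such a pullback too. In the second step $c_1$ is cancelled by a flat torus bundle.

We rely on the theory of Donaldson \cite{D1,D2} and Auroux \cite{Au}. Sections concentrated along an isotropic submanifold were introduced by Auroux, Gayet, and Mohsen \cite{AGM}. Killing loops by fiber sums goes back to Gompf \cite{G}, and killing them by vanishing cycles to \cite{ABKP}. Flat torus bundles over a surface were used by Wu \cite{Wu} to produce aspherical symplectic manifolds of positive first Chern degree.

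The manifolds of Theorem A have infinite fundamental group, and we do not bound their dimension in terms of $N$. We do not solve the problem of which given closed manifolds are symplectic.

The tools are prepared in \S 2, and the theorems are proved in \S 3.

\begin{center}
{\bf \S 2. Some constructions of symplectic topology}
\end{center}

{\bf 2.1. Connected maps.}

A map of connected spaces is {\it $k$-connected} if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$. Equivalently, up to homotopy the target is obtained from the source by attaching cells of dimension greater than $k$. If $u$ is $(k-1)$-connected and $v\circ u$ is $k$-connected, then $v$ is $k$-connected. For a map $\alpha:S^{k-1}\to K$ we write $K_\alpha=K\cup_\alpha e$, where $e$ is a $k$-cell.

\begin{lemma}\label{cells}
Let $k\geq 2$ and let $Y\to K\times S$ be a $k$-connected map of connected complexes. Let $K'$ be obtained from $K$ by attaching $k$-cells. Then the attaching maps, regarded as maps to $K\times\{pt\}$, lift to $Y$ up to homotopy. If $Y'$ is obtained by attaching cells along these lifts, then the induced map $Y'\to K'\times S$ is $k$-connected.
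\end{lemma}

{\sl Proof.} The lifts exist because the map is onto on $\pi_{k-1}$. The map
$$Y'\to (K\times S)\cup(K'\times\{pt\})$$
is a homotopy pushout of the given map, so it is $k$-connected. The remaining cells of $K'\times S$ have dimension greater than $k$ if we take a cell structure on $S$ with one vertex. The lemma is proved.

\medskip

{\bf 2.2. Flat torus bundles.}

A homomorphism $\rho:\pi_1(Y)\to Sp(2q,\Z)$ defines a flat symplectic vector bundle $V_\rho$ over $Y$. With a compatible complex structure it has a first Chern class. The same homomorphism defines the torus bundle
$$Y_\rho=(\widetilde Y\times T^{2q})/\pi_1(Y)\to Y,$$
which has a zero section. If $Y$ is symplectic, the product symplectic form on $\widetilde Y\times T^{2q}$ descends to $Y_\rho$ and restricts to the original form on the zero section. The tangent bundle of $Y_\rho$ is the pullback of $TY\oplus V_\rho$. Hence, omitting pullbacks,
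\begin{equation}\label{c1torus}
c_1(Y_\rho)=c_1(Y)+c_1(V_\rho).
\end{equation}

By a theorem of Meyer \cite{Me}, there is a surface bundle over a closed oriented surface $\Sigma_0$ whose total space has signature $4$. Let $\rho_0$ be the monodromy on the first cohomology of the fiber. By Atiyah's formula \cite{At}, the signature equals $\pm4\langle c_1(V_{\rho_0}),[\Sigma_0]\rangle$. Thus $c_1(V_{\rho_0})$ generates $H^2(\Sigma_0;\Z)$. We fix an integer $g_0\geq2$ not less than the genus of $\Sigma_0$.

\begin{definition}
A {\rm surface product} is a manifold $S=\Sigma_1\times\dots\times\Sigma_s$, where the $\Sigma_i$ are closed oriented surfaces of genus at least $g_0$. We denote by $\Lambda(S)\subset H^2(S;\Z)$ the subgroup generated by the pullbacks of the orientation classes of the factors.
\end{definition}

A surface product is aspherical, and $c_1(S)\in\Lambda(S)$ for the product of area forms.

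\begin{lemma}\label{flat}
Every element of $\Lambda(S)$ equals $c_1(V_\rho)$ for some $q$ and some $\rho:\pi_1(S)\to Sp(2q,\Z)$.
\end{lemma}

{\sl Proof.} Each $\Sigma_i$ has maps of degrees $1$ and $-1$ to $\Sigma_0$. Pull back $\rho_0$ by these maps and take direct sums. The lemma is proved.

\medskip

{\bf 2.3. Donaldson submanifolds and Lefschetz pencils.}

Let $(Y,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Let $L$ be a Hermitian line bundle with a connection of curvature $-2\pi i\omega$. Fix a compatible almost complex structure $J$ with metric $g$, and a Hermitian vector bundle $E$ with a connection. Norms of derivatives of sections of $E\otimes L^\ell$ are taken in the metric $g_\ell=\ell g$.

A sequence of sections $s_\ell$ is {\it asymptotically holomorphic} if
$$|\nabla^js_\ell|=O(1)\quad(j\leq3),\qquad |\nabla^j\bar\partial s_\ell|=O(\ell^{-1/2})\quad(j\leq2).$$
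It is {\it uniformly transverse} if for some $\delta>0$ and all large $\ell$ the map $\nabla s_\ell$ has a right inverse of norm less than $1/\delta$ wherever $|s_\ell|<\delta$.

A {\it symplectic Lefschetz pencil} consists of a symplectic submanifold $B\subset Y$ of codimension $4$ and a map $Y\setminus B\to\C P^1$ with finitely many critical points. In suitable charts, whose complex structures are tamed by $\omega$, the map is $z_2/z_1$ near the points of $B$ and $\mathrm{const}+\sum z_i^2$ near the critical points. The closures of the fibers are symplectic away from the critical points.

\begin{theorem}\label{DA}
$($Donaldson, Auroux$)$ Let $\varepsilon>0$.

$a)$ Every asymptotically holomorphic sequence of sections of $E\otimes L^\ell$ is $\varepsilon$-close in $C^1$, for large $\ell$, to one which is asymptotically holomorphic and uniformly transverse. If $\mathrm{rk}\,E<n$, then for large $\ell$ the zero set $W$ of any sequence with these two properties is a connected symplectic submanifold, the inclusion $W\to Y$ is $(n-\mathrm{rk}\,E)$-connected, and there is an isomorphism of complex bundles
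$$TW\oplus(E\otimes L^\ell)|_W\cong TY|_W .$$

$b)$ Let $n\geq2$. Every asymptotically holomorphic sequence of pairs of sections of $L^\ell$ is $\varepsilon$-close in $C^1$, for large $\ell$, to an asymptotically holomorphic sequence $(s'_\ell,s''_\ell)$ with the following properties. Both $s'_\ell$ and $s'_\ell\oplus s''_\ell$ are uniformly transverse. After a modification near its critical points, $s''_\ell/s'_\ell$ is a symplectic Lefschetz pencil with base locus $B=\{s'_\ell=s''_\ell=0\}$ and with $D=\{s'_\ell=0\}$ as a smooth fiber.
\end{theorem}

Part a) is proved in \cite{D1,Au} and part b) in \cite{D2}; see also \cite[Proposition 2.11]{AMP}. We call the pencils of part b) {\it Donaldson pencils}, and $D$ the {\it distinguished fiber}.

Let $V\subset Y\times\C P^1$ be the closure of the graph of such a pencil. It is a closed manifold with projections $p:V\to Y$ and $\pi:V\to\C P^1$, and $\pi$ is a Lefschetz fibration. Let $\Delta\subset\C P^1$ be a small closed disk of regular values centered at the point which corresponds to $D$. Put
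$$V'=\pi^{-1}(\C P^1\setminus\mathrm{int}\,\Delta).$$

\begin{lemma}\label{pencil}
The map $p:V'\to Y$ is $n$-connected.
\end{lemma}

{\sl Proof.} The space $p(V')$ is obtained from $V'$ by collapsing $B\times(\mbox{disk})$ onto $B$. Hence $V'\to p(V')$ is a homotopy equivalence. The manifold $Y$ is obtained from $p(V')$ by attaching $D\times\Delta$ along $(D\times\partial\Delta)\cup(B\times\Delta)$.

Up to homotopy, $D$ is obtained from $B$ by attaching cells of dimension at least $n-1$. For $n\geq3$ this follows from Theorem \ref{DA}a), applied to $B$ and to $D$. For $n=2$ it holds because $D$ is connected and $B$ is nonempty. Therefore $Y$ is obtained from $p(V')$ by attaching cells of dimension at least $n+1$. The lemma is proved.

\medskip

{\bf 2.4. Pencils with a fiber through a given sphere.}

\begin{proposition}\label{through}
Let $(Y,\omega)$ and $L$ be as in \S $2.3$, with $\dim Y=2k\geq4$. Let $a\subset Y$ be an embedded isotropic $(k-1)$-sphere with trivial symplectic normal bundle. Assume that $L|_a$ has a parallel unit section. Then there is a Donaldson pencil whose distinguished fiber $D$ contains Lagrangian spheres $a'$ and $b'$ such that

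$1)$ $a$ is carried to $a'$ by an isotopy $a\times[0,1]\to Y$ which pulls $\omega$ back to zero;

$2)$ $b'$ is null-homotopic in $Y$ and meets $a'$ at exactly one point, transversally in $D$.
\end{proposition}

{\sl Proof.} {\it The second sphere.} Choose $o\in a$ and a Darboux ball in $\C^{k-1}\times\C$ centered at $o$ which meets $a$ along $\R^{k-1}\times0$. Take $J$ standard in this ball. In the Lagrangian subspace $i\R^{k-1}\times\R$ take a small smooth convex hypersurface $b\cong S^{k-1}$ which contains a neighborhood of $o$ in $i\R^{k-1}\times0$. Then $b$ is isotropic, $a\cap b=\{o\}$, and $b$ is null-homotopic in $Y$.

The symplectic normal bundle of $b$ is trivial. Since $b$ lies in a Lagrangian ball, the parallel unit section of $L|_a$ extends to a parallel section $\nu$ over $\Gamma=a\cup b$.

Trivialize the complex lines $TY/(Ta\oplus JTa)$ over $a$ and $TY/(Tb\oplus JTb)$ over $b$, using $dz_k$ near $o$ in both cases. By means of tubular neighborhoods we obtain a smooth function $w:Y\to\C$ which equals $z_k$ near $o$, vanishes on $\Gamma$, and has a nonzero complex linear differential at every point of $\Gamma$.

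\smallskip

{\it A section bounded below on $\Gamma$.} For a single isotropic submanifold such a section is constructed in \cite{AGM}; see also \cite[Lemma 2.6]{AMP}. We recall the construction in order to treat the double point.

For $x\in a$ choose Darboux coordinates $z$ centered at $x$ which are complex linear at $x$ and in which $a$ is a linear subspace. We take these charts with uniform bounds, and for $x$ near $o$ we take the translates of the chart above. Extend $\nu(x)^\ell$ by parallel transport along rays, and multiply the result by
$$\chi(\ell^{1/3}|z|)\,e^{-\pi\ell|z|^2/2}.$$
Here $\chi\geq0$ is a fixed nonincreasing function which equals $1$ near $0$ and has compact support. We obtain Donaldson's peak section $\sigma_x$ of $L^\ell$. It is asymptotically holomorphic, with Gaussian decay in all the estimates \cite{D1,Au}. On $a$ it is a nonnegative multiple of $\nu^\ell$, since the rays from $x$ to points of $a$ lie in $a$.

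Define $\sigma_x$ for $x\in b$ in the same way. The section $\sigma_o$ is a nonnegative multiple of $\nu^\ell$ on both spheres.

Let $\sigma_a=\sum\sigma_x$, where $x$ runs over a maximal $1$-separated subset of $a$ for the metric $g_\ell$, and define $\sigma_b$ likewise. Then $\sigma_a/\nu^\ell\geq c_0$ on $a$ and $\sigma_b/\nu^\ell\geq c_0$ on $b$, with $c_0>0$ independent of $\ell$.

Suppose that $x\in a$, $y\in b$, and $\sigma_x(y)\neq0$. For large $\ell$ both points are close to $o$, so $|x-y|^2=|x|^2+|y|^2$. As $\chi$ is nonincreasing,
$$|\sigma_x(y)|\leq e^{-\pi\ell|x|^2/2}\,|\sigma_o(y)|.$$
Summing over $x$ we get $|\sigma_a|\leq\kappa|\sigma_o|$ on $b$, with $\kappa$ independent of $\ell$. Symmetrically, $|\sigma_b|\leq\kappa|\sigma_o|$ on $a$. Hence the section $\sigma=\sigma_a+\sigma_b+\kappa\sigma_o$ satisfies
$$\mathrm{Re}\,(\sigma/\nu^\ell)\geq c_0\quad\mbox{on }\Gamma .$$
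If $d$ is the $g_\ell$-distance to $\Gamma$, then for some uniform constants $C,\gamma>0$
$$|\nabla^j\sigma|\leq Ce^{-\gamma d^2}\quad(j\leq3),\qquad
|\nabla^j\bar\partial\sigma|\leq C\ell^{-1/2}e^{-\gamma d^2}\quad(j\leq2).$$

\smallskip

{\it The pencil.} In the metric $g_\ell$ the function $w_\ell=\ell^{1/2}w$ satisfies
$$|w_\ell|\leq Cd,\quad |\nabla w_\ell|\leq C,\quad |\bar\partial w_\ell|\leq C\ell^{-1/2}d,\quad |\nabla^jw_\ell|\leq C\ell^{-1/2}\ \ (j=2,3).$$
It follows that $s=w_\ell\,\sigma$ is asymptotically holomorphic. It vanishes on $\Gamma$, and $|\partial s|$ has a uniform positive lower bound there. By the bound on $\nabla^2s$, there are $\delta,R>0$, independent of $\ell$, such that $|\partial s|\geq2\delta$ on $\{d<R\}$.

Apply Theorem \ref{DA}b) to the pair $(s,0)$ with $\varepsilon<\delta$. Let $D=\{s'=0\}$ be the distinguished fiber, and put $s_t=(1-t)s+ts'$. On $\{d<R\}$ we have $|\partial s_t|\geq\delta$ and $|\bar\partial s_t|=O(\ell^{-1/2})$. So for large $\ell$ the kernel of $\nabla s_t$ is a symplectic subspace close to a complex hyperplane. There is a unique vector field $v_t$ on this set which is $\omega$-orthogonal to the kernel and satisfies
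$$\nabla_{v_t}s_t=s-s'.$$
For large $\ell$ we have $|v_t|\leq C'\varepsilon/\delta$ with an absolute constant $C'$. Choose $\varepsilon$ so that this number is less than $R$.

Then the flow $\psi_t$ of $v_t$ is defined near $\Gamma$ for $0\leq t\leq1$, and it carries zeros of $s$ to zeros of $s_t$. The form $\omega(v_t,\cdot)$ vanishes on the tangent spaces of $\{s_t=0\}$. Therefore $\psi_t$ embeds a neighborhood of $\Gamma$ in $\{s=0\}$ symplectically into $\{s_t=0\}$. In that neighborhood $a$ and $b$ are Lagrangian and meet transversally. Thus $a'=\psi_1(a)$ and $b'=\psi_1(b)$ have the required properties. This proves the proposition.

\begin{center}
{\bf \S 3. Polyhedra in symplectic Calabi--Yau manifolds}
\end{center}

{\bf 3.1. Attaching a cell.}

\begin{definition}
A closed connected symplectic manifold $(Z,\omega)$ is {\rm polarized} by a map $\varphi:Z\to S$ to a surface product if $[\omega]=\varphi^*h$ in $H^2(Z;\R)$ for some $h\in\Lambda(S)$.
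\end{definition}

In this situation we take $\varphi$ smooth and a closed form $\Omega$ representing $h$, and write
\begin{equation}\label{primitive}
\omega=\varphi^*\Omega+d\beta .
\end{equation}
Take a line bundle on $S$ with Chern class $h$ and curvature $-2\pi i\Omega$. As $L$ we always use its pullback, with $-2\pi i\beta$ added to the connection. Thus $c_1(L)=\varphi^*h$ in integral cohomology.

The main step of the paper is the following statement.

\begin{proposition}\label{attach}
Let $Z$ be polarized by $\varphi:Z\to S$. Let $k\geq2$, let $\alpha:S^{k-1}\to Z$, and let $\varphi$ be extended to $Z_\alpha$. Then there are a closed symplectic manifold $M$, a surface product $S''$, and a $k$-connected map
$$M\to Z_\alpha\times S''$$
whose composite with $\varphi\times\mathrm{id}$ polarizes $M$.
\end{proposition}

The proof consists of three lemmas. The first puts $\alpha$ into a fiber of a pencil.

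\begin{lemma}\label{prepare}
It suffices to prove Proposition \ref{attach} under the following assumptions.

$1)$ $\dim Z=2k$, and $\alpha$ parametrizes a Lagrangian sphere $a$ in the distinguished fiber $D$ of a Donaldson pencil on $Z$.

$2)$ The sphere $a$ has a Weinstein neighborhood $U\subset D$, a disk bundle in $T^*a$, such that $\varphi$ is constant on $U\cup e$ and the form $\beta$ in $(\ref{primitive})$ restricts on $U$ to the canonical primitive $\lambda$.

$3)$ There is a $(k-1)$-sphere $b\subset D$ which is null-homotopic in $Z$ and meets $U$ in a single fiber $F$.
\end{lemma}

{\sl Proof.} Let $S'$ be a product of $k$ surfaces of genus $g_0$ and area $1$. Apply Theorem \ref{DA}a) to $Z\times S'$, taking for $E$ the pullback of $TZ$. We get a symplectic submanifold $Y$ of dimension $2k$, polarized by the map to $S\times S'$. The inclusion $Y\to Z\times S'$ is $k$-connected, and
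\begin{equation}\label{tangent}
TY\oplus(TZ\otimes L^\ell)\cong TZ\oplus TS' .
\end{equation}
By Lemma \ref{cells}, $\alpha$ lifts to $Y$ and the map $Y_\alpha\to Z_\alpha\times S'$ is $k$-connected. Hence we may replace $Z$ by $Y$ and $S$ by $S\times S'$.

The bundles $L$ and $TS'$ come from $S\times S'$, where $\alpha$ is null-homotopic. So (\ref{tangent}) shows that $\alpha^*TY$ is stably trivial. Being a complex bundle of rank $k$ over $S^{k-1}$, it is trivial, that is,
$$\alpha^*TY\cong(TS^{k-1}\otimes\C)\oplus\C .$$
Also $\alpha^*[\omega]=0$. By Gromov's $h$-principle for isotropic immersions \cite{Gr,EM}, these two conditions imply that $\alpha$ is homotopic to an isotropic immersion with trivial symplectic normal bundle. Since $2(k-1)<2k$, a generic such immersion is an embedding. Denote its image by $a$.

The bundle $L|_a$ is flat, so for $k\geq3$ it has a parallel unit section. For $k=2$ consider the number
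$$\A(a)=\int_a\beta+\int_e\varphi^*\Omega .$$
The holonomy of $L$ along $a$ is $\exp(2\pi i\A(a))$. By Stokes' theorem, a homotopy of $a$ changes $\A(a)$ by the symplectic area which it sweeps. Adding many small loops, we can therefore give $\A(a)$ either sign. A generic homotopy between embedded circles in a $4$-manifold is an isotopy, so by continuity we can choose an embedded $a$ with $\A(a)=0$.

Now apply Proposition \ref{through}, and rename the resulting spheres $a$ and $b$. For $k=2$ we still have $\A(a)=0$, because the isotopy sweeps no area. Taking $U$ small and isotoping $b$ near $a\cap b$, we obtain 1) and 3).

The space $U\cup e$ is contractible. Hence $\varphi$ can be deformed on $Y_\alpha$ to a map which is constant on it. We change $\beta$ along this deformation by the homotopy formula. This preserves (\ref{primitive}), and for $k=2$ it preserves $\A(a)$. Now $\beta|_U-\lambda$ is closed. It is exact, since $H^1(U;\R)=0$ for $k\geq3$, and $\int_a\beta=\A(a)=0$ for $k=2$. Subtracting an exact form from $\beta$ gives 2). The lemma is proved.

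\medskip

From now on we make the assumptions of Lemma \ref{prepare}. Let $\tau:D\to D$ be a model Dehn twist along $a$, supported in the interior of $U$ \cite{Se}. It moves a covector along the normalized geodesic flow by a distance which decreases from $\pi$ at the zero section to $0$ near $\partial U$. We use two standard properties of this symplectomorphism:

\smallskip

(i) $\tau^*\lambda-\lambda=dK$ for a function $K$ supported in the interior of $U$;

(ii) the disks $F$ and $\tau(F)$ together form a sphere which generates $\pi_{k-1}(U)\cong\Z$.

\smallskip

Let $V$, $\Delta$, and $V'$ be as in \S 2.3. Over a disk slightly larger than $\Delta$, trivialize $V$ by the parallel transport of $p^*\omega$ along rays. This identifies the fibers with $(D,\omega|_D)$. Let $C_0$ be an oriented surface of genus $g_0$ with two boundary circles, and let $V_1,V_2$ be two copies of $V'$. Put
\begin{equation}\label{sum}
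M=V_1\cup_{\mathrm{id}}(D\times C_0)\cup_\tau V_2 ,
\end{equation}
where the point $x$ of a boundary fiber of $V_2$ is identified with the point $\tau(x)$ of the corresponding fiber of $D\times C_0$. The manifold $M$ has a Lefschetz fibration $\pi:M\to C$ over the closed surface $C$ of genus $g_0$.

Precomposing $p$ with a radial contraction in the trivialized region, we obtain a map $p':V\to Z$. It is homotopic to $p$ relative to $D$, and over a neighborhood of $\Delta$ it is the projection onto $D$.

Since $U\cup e$ is contractible, the inclusion of $U$ and the map $\tau|_U$ are homotopic in $U\cup e$ relative to $\partial U$. Extend this homotopy by the constant one to a homotopy $H:D\times[0,1]\to Z_\alpha$.

Define $q:M\to Z_\alpha$ as follows. On $V_1$ it is $p'$, and on $D\times C_0$ it is the projection onto $D$. On $V_2$ it is $p'$ outside a thin collar of the boundary, and on this collar it is $H$. As $\varphi$ is constant on $U\cup e$, the composite $\varphi q$ equals $\varphi p'$ on both $V_1$ and $V_2$.

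\begin{lemma}\label{form}
$M$ has a symplectic form for which $(\varphi q,\pi):M\to S\times C$ is a polarization.
\end{lemma}

{\sl Proof.} In the trivialized region $p^*\omega=\omega|_D+d\theta$, where $\theta$ vanishes on the central fiber and $d\theta$ vanishes on every fiber. Let $\chi$ be a function on the base which is supported in this region and equals $1$ near $\Delta$. The closed form
$$\eta=p^*\omega-d(\chi\theta)$$
on $V$ has the same restrictions to the fibers as $p^*\omega$. It equals $p^*\omega$ near the critical points and $\omega|_D$ over a neighborhood of $\Delta$. Since $\tau$ is symplectic, the two copies of $\eta$ and the form $\omega|_D$ on $D\times C_0$ define a closed form on $M$, which we also denote by $\eta$.

Let us compute its class. By (\ref{primitive}) and the homotopy formula, on $V$ we have
$$\eta=(\varphi p')^*\Omega+d\beta_V,\qquad \beta_V|_D=\beta|_D .$$
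Over a neighborhood of $\Delta$, the difference between $\beta_V$ and the pullback of $\beta|_D$ is closed and vanishes on $D$. Hence it is exact, and after correcting $\beta_V$ by an exact form we may assume that it is zero.

By (i), $\tau^*(\beta|_D)=\beta|_D+dK$. Let $\chi'$ be a function on the base of $V_2$ which is supported in a collar of the boundary and equals $1$ near it. The forms $\beta_V$ on $V_1$, $\beta|_D$ on $D\times C_0$, and $\beta_V+d(\chi'K)$ on $V_2$ agree under the gluing (\ref{sum}). They give a primitive of $\eta-(\varphi q)^*\Omega$ on $M$. Thus $[\eta]=(\varphi q)^*h$.

It remains to use Thurston's argument \cite{Th}. Let $\mu$ be a positive area form on $C$ of total area $1$, and put $\omega_t=\eta+t\pi^*\mu$. In a fixed neighborhood of each critical point $\pi$ is holomorphic for a complex structure tamed by $\eta$. So $\omega_t$ tames this structure for all $t\geq0$. On the compact complement of these neighborhoods $\eta^{k-1}\wedge\pi^*\mu$ is a volume form, and
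$$\omega_t^k=\eta^k+kt\,\eta^{k-1}\wedge\pi^*\mu .$$
Hence $\omega_t$ is symplectic for a large integer $t$. Its class is the pullback of $h+t[\mu]\in\Lambda(S\times C)$. The lemma is proved.

\begin{lemma}\label{connect}
The map $(q,\pi):M\to Z_\alpha\times C$ is $k$-connected.
\end{lemma}

{\sl Proof.} Join the base disks of $V_1$ and $V_2$ by a band in $C_0$, and let $M_1\subset M$ be the preimage of the resulting disk. Enlarging a disk in the base of a Lefschetz fibration adds one $k$-cell for each new critical point. In particular, the pair $(M_1,V_1)$ is $(k-1)$-connected.

We first show that $q:M_1\to Z_\alpha$ is $k$-connected. Maps are treated as inclusions by means of mapping cylinders. By Lemma \ref{pencil}, the map $V_1\to Z$ is $k$-connected. Therefore $\pi_1(V_1)=\pi_1(Z)$, the groups $\pi_j(Z_\alpha,V_1)$ vanish for $j<k$, and
$$\pi_k(Z_\alpha,V_1)\cong\pi_k(Z_\alpha,Z).$$
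The last group is generated by the $\pi_1(Z)$-translates of the class of $e$. By the exact sequence of the triple $(Z_\alpha,M_1,V_1)$, it suffices to show that the equivariant homomorphism
\begin{equation}\label{onto}
q_*:\pi_k(M_1,V_1)\to\pi_k(Z_\alpha,Z)
\end{equation}
is onto.

Place $b$ in the fiber of $V_2$ over an end of the band. It is null-homotopic in $Z$, so by Lemma \ref{pencil} it bounds a singular disk in $V_2$. We choose the disk so that it crosses the boundary collar only along the cylinder over $b$. Continue it through the band by the cylinder over $\tau(b)$. This gives an element of $\pi_k(M_1,V_1)$.

The map $q$ sends this disk into $Z$, except for the subdisk $F\times[0,1]$ in the collar, where it equals $H$. By (ii), the restriction of $H$ to this subdisk generates
$$\pi_k(U\cup e,U)\cong\pi_{k-1}(U)\cong\Z .$$
So the image of our element is a translate of the class of $e$ or of its inverse. Hence (\ref{onto}) is onto, and $M_1\to Z_\alpha$ is $k$-connected.

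Let $\widehat M\to M$ be the covering induced from the universal covering $\R^2\to C$. It is a Lefschetz fibration over the plane. Up to homotopy it is obtained from a lift of $M_1$ by attaching $k$-cells. Thus $M_1\to\widehat M$ is $(k-1)$-connected, and consequently $\widehat M\to Z_\alpha\times\R^2$ is $k$-connected. Dividing by $\pi_1(C)$ we obtain the lemma.

\medskip

Lemmas \ref{prepare}, \ref{form}, and \ref{connect} prove Proposition \ref{attach}.

\medskip

{\bf 3.2. Realization of homotopy types.}

\begin{proposition}\label{realize}
For every finite connected polyhedron $P$ and every $k\geq1$ there are a closed symplectic manifold $Z$, a surface product $S$, and a $k$-connected map $f:Z\to P\times S$ whose second component polarizes $Z$.
\end{proposition}

{\sl Proof.} We use induction on $k$. Let $\pi_1(P)$ have $m$ generators. For $k=1$ take a surface $Z$ of genus $g_0+m$ and area $1$, and a surface $S$ of genus $g_0$. Collapse $Z$ onto the wedge of $S$ and $m$ circles, with degree $1$ on $S$. Then map the wedge to $P\times S$, sending the circles to the generators of $\pi_1(P)$.

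Let $k\geq2$ and let $f$ be $(k-1)$-connected. Since $Z$ and $P\times S$ are finite complexes, $f$ extends to a $k$-connected map after finitely many $k$-cells, say $m$, are attached to $Z$ \cite{Wa}. If $m>0$, let $\alpha$ be the attaching map of the first cell and apply Proposition \ref{attach}. The composite
$$M\to Z_\alpha\times S''\to P\times S\times S''$$
is $(k-1)$-connected, and its projection to $S\times S''$ polarizes $M$. By Lemma \ref{cells}, it becomes $k$-connected after $m-1$ cells are attached to $M$. After $m$ such steps the map is $k$-connected. This proves the proposition.

\medskip

{\sl Proof of Theorems A and B.} Let $c\in H^2(P;\Z)$; for Theorem A we take $c=0$. Let $Z\to P\times S_1$ be the $N$-connected map given by Proposition \ref{realize}.

\smallskip

{\it The Chern class.} Let $S_2$ be a product of $N+1$ surfaces of genus $g_0$ and area $1$, and put $S=S_1\times S_2$. The symplectic class of $Z\times S_2$ comes from some $h\in\Lambda(S)$. Let $Q$ be the line bundle on $P$ with $c_1(Q)=-c$. Apply Theorem \ref{DA}a) to $Z\times S_2$ and to the pullback $E$ of $TZ\oplus Q$. We obtain a symplectic manifold $Y$ of dimension $2N$ with an $N$-connected map $Y\to P\times S$. In integral cohomology, with pullbacks omitted,
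$$c_1(Y)=c_1(Z)+c_1(S_2)-c_1(E\otimes L^\ell)=c+c_1(S_2)-\ell\,(\mathrm{rk}\,E)\,h .$$

By Lemma \ref{flat} there is $\rho:\pi_1(S)\to Sp(2q,\Z)$ with
$$c_1(V_\rho)=\ell\,(\mathrm{rk}\,E)\,h-c_1(S_2).$$
Let $A=S_\rho$ be the corresponding torus bundle over $S$. It is a closed aspherical manifold. Let $X$ be its pullback to $Y$, with the symplectic form $\omega$ of \S 2.2. By (\ref{c1torus}), $c_1(X)$ is the pullback of $c$.

Every $2$-sphere in $X$ deforms into the zero section $Y$. There $[\omega]$ comes from the aspherical manifold $S$. Hence $X$ is symplectically aspherical. For $c=0$ this gives 1).

\smallskip

{\it The retraction.} The map $X\to P\times A$ is a map of torus bundles which is an isomorphism on the fibers and is $N$-connected on the bases. So it is $N$-connected.

Since $\dim P<N$, the inclusion $P\times\{pt\}\subset P\times S$ lifts up to homotopy to a map $P\to Y$. As $\dim Y>2\dim P$, we may take this map to be a piecewise linear embedding. The composite $P\subset Y\subset X\to P$ is homotopic to the identity. By the homotopy extension property, the map $X\to P$ is homotopic to a retraction $r$. This gives 2) and 3).

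\smallskip

{\it The universal covering.} We have $\widetilde X=\widetilde Y\times\R^{2q}$, so it suffices to study $\widetilde Y$. Let $G$ be an abelian group, and let $\G$ be the module of all functions from $\pi_1(Y)=\pi_1(P\times S)$ to $G$. For $j>N$, Poincar\'e duality and $N$-connectedness give
$$H^j(\widetilde Y;G)=H^j(Y;\G)\cong H_{2N-j}(Y;\G)\cong H_{2N-j}(P\times S;\G).$$
The last group is the locally finite homology of $\widetilde P\times\R^{\dim S}$ with coefficients in $G$. It vanishes because $2N-j<\dim S$. As $G$ is arbitrary, the universal coefficient theorem shows that $H_j(\widetilde Y)=0$ for $j>N$ and that $H_N(\widetilde Y)$ is free abelian.

The space $\widetilde P$ is a retract of $\widetilde Y$, and the pair $(\widetilde Y,\widetilde P)$ is $(N-1)$-connected. By the relative Hurewicz theorem and the inequality $\dim P<N$, the composite
$$\pi_N(\widetilde Y)\to\pi_N(\widetilde Y,\widetilde P)\cong H_N(\widetilde Y,\widetilde P)\cong H_N(\widetilde Y)$$
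is onto. Representing a basis of $H_N(\widetilde Y)$ by spheres, we get a map $\widetilde P\vee\bigvee S^N\to\widetilde Y$. It is a homology isomorphism of simply connected complexes, and hence a homotopy equivalence. This gives 4) and proves Theorem A.

\smallskip

{\it The symplectic class.} We have $[\omega]|_P=0$, because $P\subset Y$ maps null-homotopically to $S$. Let $\zeta$ be a closed form on $X$ representing $r^*\xi$. For large $t$ the form $t\omega+\zeta$ is symplectic and is joined to $\omega$ through symplectic forms. Its first Chern class is therefore $r^*c$, and its class restricts to $\xi$ on $P$. This proves Theorem B.

\begin{corollary}
The conjecture of Babenko and Taimanov holds for all $N$ simultaneously, with a symplectically aspherical Calabi--Yau manifold $X$.
\end{corollary}

Indeed, the inclusion of a retract is injective on all homotopy groups. If $P$ is disconnected, we first join its components by a tree of edges. Each component is then a retract of the resulting polyhedron.

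\begin{corollary}
Let $P$ be a finite connected polyhedron and let $N\geq2$. There is a closed symplectic Calabi--Yau manifold $X\supset P$ such that $\pi_1(P)$ is a direct factor of $\pi_1(X)$ and $\pi_k(P)\to\pi_k(X)$ is an isomorphism for $2\leq k\leq N$.
\end{corollary}

This follows from property 3), applied with a larger $N$.

\medskip

{\bf 3.3. Massey products.}

A matrix Massey product $\langle V_1,\dots,V_m\rangle$ is a set of matrices of cohomology classes \cite{May}. Following \cite{BT2}, it is called nontrivial if it does not contain zero. It is irreducible if some element is not decomposable, and strictly irreducible if no element is decomposable. It has weight strictly equal to $m$ if some element lies outside the linear span of the products of smaller length.

\smallskip

{\sl Proof of Theorem C.} Let $\langle V_1,\dots,V_m\rangle$ be defined in the cohomology of $P$. Take $X$ from Theorem A, with inclusion $i:P\to X$ and retraction $r$. Defining systems can be pulled back. Hence $\langle r^*V_1,\dots,r^*V_m\rangle$ is defined, and, since $i^*r^*=\mathrm{id}$,
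$$r^*\langle V_1,\dots,V_m\rangle\subset\langle r^*V_1,\dots,r^*V_m\rangle,\qquad
i^*\langle r^*V_1,\dots,r^*V_m\rangle\subset\langle V_1,\dots,V_m\rangle .$$
So $i^*$ maps the product in $X$ onto the product in $P$. It also carries zero to zero, decomposable elements to decomposable ones, and the span of shorter products into the span of shorter products. Therefore each of the four properties passes from $P$ to $X$. The theorem is proved.

\smallskip

{\sl Remarks.} 1. Over $\R$, the cohomology ring and the minimal model of a simply connected $P$ are retracts of those of $X$. So the condition $c_1=0$ together with symplectic asphericity implies no property of homotopy types which passes to retracts, other than those shared by all finite connected polyhedra.

2. The fundamental group of $S$ is used in an essential way in Lemma \ref{flat}. The argument does not decide whether $X$ in Theorem A can be replaced by a simply connected Calabi--Yau manifold retracting onto $P$ when $P$ is simply connected.

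\end{document}
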